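\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\cone}{cone}
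\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\co}{co}

\title{Codimension two wall-crossing for toric Calabi--Yau stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The GIT quotients of a linear Calabi--Yau torus action are related by window
equivalences of their derived categories. We compute the composition of these
equivalences around any codimension two cone of the secondary fan, in every
dimension and for tori of every rank. For suitable windows it is a product of
explicit spherical twists. The factors are indexed by the lattice points enclosed
by a plane polygon, each counted with its winding number.
\end{abstract}

\section{Introduction}
A Gorenstein toric singularity usually has many crepant resolutions by toric
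stacks. The projective ones are GIT quotients $X_\theta$ of a vector space by an
abelian group, and they are indexed by the chambers of the secondary fan. Mirror
symmetry regards these chambers as limits in one connected parameter space, and
predicts that the derived categories form a local system over it. Kuwagaki's
coherent-constructible correspondence \cite[Theorem 1.2]{Kuw} identifies each of
them with a category of wrapped constructible sheaves on a real torus:
\begin{equation}\label{ccc}
D^b(X_\theta)\simeq \mathrm{Sh}^w_{\Lambda_\theta}(T^{\dim X_\theta}).
\end{equation}
This describes one chamber at a time. The present paper concerns the way in which
the chambers fit together.

Codimension one is well understood. Adjacent quotients are derived equivalent by
Kawamata \cite{Kaw}. Following Herbst--Hori--Page \cite{HHP}, one obtains an
equivalence from each choice of an interval of weights, called a \emph{window}
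\cite{Seg,HL,BFK,CIJS}. Halpern-Leistner--Shipman \cite{HLSh} proved that moving
the window changes the equivalence by a spherical twist of the kind introduced by
Seidel--Thomas and Horja \cite{ST,Hor}.

To compare two paths between the same chambers, one also needs the composition of
window equivalences along a small loop around a cone of codimension two. We call it
the \emph{holonomy}. For quasi-symmetric representations, the windows can be chosen
so that all holonomies are trivial, by \v{S}penko--Van den Bergh and
Halpern-Leistner--Sam \cite{SV,HLSa}. Huang--Zhou \cite{HZ} described this case on the
right hand side of \eqref{ccc}. Without quasi-symmetry, relations have been found in
examples. Donovan--Segal \cite{DS} treated deformations of type $A$ surface
singularities (see \cite{BHH} for the mirrors of the surfaces), and Kite \cite{Kit}
treated further cases of small rank. The closest result known to us is due to Donovan
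\cite{Don}, who found relations between flop functors for cones of rank one tensors.

We work over $\bC$. Let a torus $G\subset(\bC^*)^n$ act on $V=\bC^n$ with weights
$w_1,\dots,w_n$ in its character lattice $\Gamma$, and assume $\sum w_i=0$. Consider a
general point of a codimension two cone with linear span $L$. The nonzero images
of the weights in the plane $\Gamma_\bR/L$ are the edges of two closed polygons:
\begin{enumerate}
\item $N$, in which they are ordered by their directions. This polygon is convex.
\item $Q$, in which they are ordered by the slopes of the lines they span. This
polygon may cross itself many times.
\end{enumerate}
We place $N$ and $Q$ in general position with a common initial vertex. Then $N$ cuts
out a window for every wall through $L$. Let $\cZ$ be the toric stack defined by the
variables whose weights lie in $L$. Precise definitions are in Section \ref{sec:statement}.

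\begin{theorem}[Theorem \ref{main}]\label{intro}
The counterclockwise holonomy for the windows cut out by $N$ satisfies
\begin{equation}
\Hol\simeq T_{\iota_1}\circ\cdots\circ T_{\iota_m},\qquad
m=\sum_{\gamma\in\Gamma/(\Gamma\cap L)}|\wind(Q,\gamma)|,
\end{equation}
where $T_{\iota_k}$ is the twist of a spherical functor
$\iota_k\colon D^b(\cZ)\to D^b(X_\theta)$. The kernel of each $\iota_k$ is Koszul dual to
a quotient of two explicit monomial ideals.
\end{theorem}

No symmetry or unimodularity is assumed. All the twists occur with the same sign.
Together with \cite{HLSh}, the theorem determines the holonomy for any other choice
of windows, and hence along any loop.

\begin{corollary}[Corollary \ref{paths}]
Any two compositions of window equivalences from $D^b(X_\theta)$ to $D^b(X_{\theta'})$
differ by a product of conjugates of wall twists, of the twists in
Theorem \ref{intro}, and of their inverses.
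\end{corollary}

In rank two we can also say which objects return to themselves after a tour of all
the chambers.

\begin{corollary}[Corollary \ref{fixed}]
Let $G$ have rank two and let all weights be nonzero. A $(\bC^*)^n$-equivariant object is
periodic under $\Hol$ if and only if it is built from line bundles with weights in $N$.
\end{corollary}

Up to scale, $Q$ is the polygon by which Nilsson--Passare \cite{NP} describe the coamoeba
of a discriminant in two variables. We therefore expect the $\iota_k$ to be mirror to
vanishing cycles. By \eqref{ccc} our relations hold for wrapped constructible sheaves,
but we do not identify them with Picard--Lefschetz relations. Nor do we settle the two
main existence problems for these categories, King's question on tilting bundles
\cite{Kin} and Van den Bergh's conjecture on noncommutative crepant resolutions
\cite[Conjecture 3.7]{VdB}. Theorem \ref{intro} is a complete answer to a narrower question.

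The proof goes as follows. In rank two, each half of the loop is realized by a
single subcategory of graded modules over the polynomial ring. The two subcategories
differ by a category $\cE$, and the holonomy is the twist of a functor defined on $\cE$.
The main step is to construct a full exceptional collection in $\cE$. We do so by applying
Koszul duality to the variables on one side of a line, an operation which turns $N$
into $Q$. The general case follows by gluing over affine charts.

Sections \ref{sec:twists} and \ref{sec:windows} collect what we need on twists and windows,
and Section \ref{sec:statement} states the main theorem. Section \ref{sec:half} treats the two halves of
the loop, and Section \ref{sec:collection} constructs the exceptional collection. The theorem is
proved in rank two in Section \ref{sec:two} and in general in Section \ref{sec:general}.

\section{Preliminaries on spherical twists}\label{sec:twists}
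All categories are idempotent-complete stable $\bC$-linear $\infty$-categories, and all
functors are derived. We write $\hom$ for the complex of morphisms and $\langle-\rangle$ for
the thick closure. For an exact functor $\iota\colon\cE\to\cC$ with a right adjoint $\iota^R$ or a
left adjoint $\iota^L$, we set
\begin{equation}
T_\iota:=\Cone(\iota\iota^R\to\mathrm{id}),\qquad T'_\iota:=\Fib(\mathrm{id}\to\iota\iota^L).
\end{equation}
If both exist, $T'_\iota$ is left adjoint to $T_\iota$. The functor $\iota$ is \emph{spherical} if
$T_\iota$ and $\Cone(\mathrm{id}\to\iota^R\iota)$ are equivalences \cite{AL}. The next lemma is a
variant of the factorization theorem of \cite{HLSh}.

\begin{lemma}\label{factor}
Let $\cE$ be generated by admissible subcategories $\cE_1,\dots,\cE_m$ with
$\hom(\cE_l,\cE_k)=0$ for $k<l$. Suppose that $\iota$ has a left adjoint and induces
isomorphisms on $\hom(\cE_k,\cE_l)$ for $k<l$. Then
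$T'_\iota\simeq T'_{\iota_m}\circ\cdots\circ T'_{\iota_1}$, where $\iota_k=\iota|_{\cE_k}$.
\end{lemma}
\begin{proof}
By induction we may take $m=2$. For $F\in\cC$ there is a functorial triangle
$E_2\to\iota^LF\to E_1$ with $E_k\in\cE_k$, and $E_1=\iota_1^LF$. It gives a triangle
$T'_\iota F\to T'_{\iota_1}F\to\iota E_2$. For $E\in\cE_2$, the maps
$\hom(E_1,E)\to\hom(\iota E_1,\iota E)$ and $\hom(\iota^LF,E)\to\hom(F,\iota E)$ are
isomorphisms. Hence so is $\hom(E_2,E)\to\hom(T'_{\iota_1}F,\iota E)$. This says that
$T'_{\iota_1}F\to\iota E_2$ is the unit of the adjunction for $\iota_2$.
\end{proof}

\section{Preliminaries on toric stacks and windows}\label{sec:windows}
Let $\bT=(\bC^*)^n$, and let $G\subset\bT$, $V$, $\Gamma$ and $w_i$ be as in the introduction.
We grade $S=\bC[x_1,\dots,x_n]$ by $\deg x_i=e_i\in\bZ^n$. For $d\in\bZ^n$, let $P_d$ be the
free module with one generator in degree $d$. We call $\sum d_iw_i$ its \emph{weight}.

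For $\theta\in\Gamma_\bR$ we set
\begin{equation}
U_\theta:=\{x\in V\mid \theta\in\cone(w_i\mid x_i\neq0)\},\qquad
X_\theta:=[U_\theta/G],\qquad D_\bT(\theta):=D^b([U_\theta/\bT]).
\end{equation}
The $P_d$ generate $D_\bT(\theta)$. A \emph{wall} is a hyperplane spanned by weights. If
$\theta$ lies on no wall, $X_\theta$ is a smooth toric Deligne--Mumford stack with trivial
canonical bundle.

Let $M=\ker(\bZ^n\to\Gamma)$ be the character lattice of $\bT/G$. The category $D_\bT(\theta)$ is a
module over the representations of $\bT/G$, and its base change to vector spaces is
$D^b(X_\theta)$ \cite{BFN}. The functors and isomorphisms in our theorems are built from
restrictions, inclusions of $M$-stable subcategories and their adjoints, so they respect this
module structure. We may therefore work $\bT$-equivariantly throughout.

\begin{theorem}[\cite{HL,BFK,CIJS,HLSh}]\label{window}
Let $\theta$ lie on exactly one wall $\lambda^\perp$, where $\lambda$ is a primitive
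cocharacter, and let $\theta_\pm$ be nearby points on its two sides. Let $W$ be a set of
$\sum_i\max(\lambda(w_i),0)$ consecutive integers. Consider the full subcategory of
$D_\bT(\theta)$ of objects whose restrictions to the $\lambda$-fixed locus of $U_\theta$ have
$\lambda$-weights in $W$.
\begin{enumerate}
\item Restriction from this subcategory to each of $D_\bT(\theta_\pm)$ is an equivalence.
\item The resulting \emph{window equivalences} $D_\bT(\theta_-)\simeq D_\bT(\theta_+)$ for $W$ and
for $W+1$ differ by the twist of a spherical functor, which we call a \emph{wall twist}.
\end{enumerate}
The same holds if $V$ is replaced by the locus where some given coordinates are nonzero.
\end{theorem}

\section{The wall-crossing relation}\label{sec:statement}
Let $L$ be the intersection of two distinct walls. Choose $\theta_0\in L$ such that every
subspace which is spanned by weights and contains $\theta_0$ also contains $L$. Orient the plane
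$\Pi=\Gamma_\bR/L$, and let $\bar\Gamma\subset\Pi$ be the image of $\Gamma$. It is the character
lattice of a two-dimensional subtorus $G'\subset G$.

Number the variables so that $w_i\notin L$ exactly for $1\le i\le r$. Write
$V=V'\times V''$ and $\bT=\bT'\times\bT''$ accordingly, with $V'=\bC^r$. Then $G'\subset\bT'$. We set
\begin{equation}
Z:=V''\cap U_{\theta_0},\qquad \cZ:=[Z/(G/G')].
\end{equation}
These may be empty.

Choose a rational vector $\xi\in\Pi$ which is parallel to none of the images
$\bar w_1,\dots,\bar w_r$. We draw $\xi$ pointing to the right and call $h=\det(\xi,-)$ the
\emph{height}. Put
\begin{equation}
A:=\{i\le r\mid h(\bar w_i)>0\},\qquad B:=\{i\le r\mid h(\bar w_i)<0\}.
\end{equation}
The letters $a$ and $b$ always denote elements of $A$ and $B$. Let $v_a=\bar w_a$ and
$v_b=-\bar w_b$, and let $\rho_i\in(0,\pi)$ be the angle from $\xi$ to $v_i$. We number the
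variables so that $\rho_1\le\dots\le\rho_r$.

Choose a point $o\in\Pi$ which lies on no line through a point of $\bar\Gamma$ parallel to $\xi$ or to
some $v_i$. Let $N$ be the convex polygon with lowest vertex $o$ whose counterclockwise boundary
consists of the $\bar w_a$ followed by the $\bar w_b$, both in increasing order of indices.
Let $Q$ be the closed path from $o$ with successive edges $\bar w_1,\dots,\bar w_r$.

If $\lambda^\perp$ is a wall containing $L$, then $\lambda(N)$ is an interval of length
$\sum_i\max(\lambda(w_i),0)$ with nonintegral endpoints. So $W=\lambda(N)\cap\bZ$ is a window.
Identify $\Pi$ with a complement of $L$ and put $\theta=\theta_0+\varepsilon\xi$ for small
$\varepsilon>0$. Let $\Hol$ be the composition of these window equivalences along a small
counterclockwise circle in $\theta_0+\Pi$ around $\theta_0$, based at $\theta$.

\begin{theorem}\label{main}
Let $m=\sum_{\gamma\in\bar\Gamma}|\wind(Q,\gamma)|$, and let $E_1,\dots,E_m$ be the
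$\bT'$-equivariant complexes on $V'$ of Definition \ref{objects}. The formula
$\iota_k(F)=E_k\boxtimes F$, with extension by zero from $(V'\times Z)\cap U_\theta$, defines
spherical functors $\iota_k\colon D^b(\cZ)\to D^b(X_\theta)$, and
\begin{equation}
\Hol\simeq T_{\iota_1}\circ\cdots\circ T_{\iota_m}.
\end{equation}
The same holds $\bT$-equivariantly.
\end{theorem}

\begin{example}
\begin{enumerate}
\item If the $\bar w_i$ on each line sum to zero, then $Q$ encloses no area and $\Hol\simeq\mathrm{id}$.
This is the quasi-symmetric case.
\item Take $s$ copies of each of the weights $(1,0)$, $(0,1)$ and $(-1,-1)$. The three quotients are
isomorphic to the total space of $\mathcal O(-1,-1)^{\oplus s}$ over $\bP^{s-1}\times\bP^{s-1}$.
Up to a lattice translation, $N$ and $Q$ are the two halves of an $s\times s$ square. So the three
flop functors compose to a product of $s(s-1)/2$ or $s(s+1)/2$ twists by spherical objects,
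depending on $o$. For $s=2$ we get a relation with a single twist; compare \cite{Don}.
\item If five weights form an approximately regular pentagon $N$, then $Q$ is a pentagram.
Each lattice point in its central region contributes two twists.
\end{enumerate}
\end{example}

\section{Windows for a half-turn}\label{sec:half}
In Sections \ref{sec:half}--\ref{sec:two} we assume that $G$ has rank two and that all weights are
nonzero. Thus $L=0$, $n=r$, and we may take $\theta=\xi$. We have
\begin{equation}\label{semistable}
U_{\xi}=\bigcup_{\rho_a<\rho_b}\{x_ax_b\ne0\},\qquad
U_{-\xi}=\bigcup_{\rho_a>\rho_b}\{x_ax_b\ne0\}.
\end{equation}
Let $U_A=\bigcup_a\{x_a\ne0\}$ and $U_B=\bigcup_b\{x_b\neq 0\}$.

\subsection{Plane geometry}
We move the origin of $\Pi$ to $o$, so a degree $d\in\bZ^r$ has \emph{position}
$z(d)=\sum d_iw_i-o$. We evaluate affine functions on $d$ through $z(d)$, and write $d\in\Omega$ for
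$z(d)\in\Omega$. A bar denotes the linear part of an affine function. No position lies on any of
the lines used below.

Set $v_0=\xi$, $v_{r+1}=-\xi$, $\rho_0=0$ and $\rho_{r+1}=\pi$. Then $\det(v_i,v_j)\ge0$ for
$i\le j$. Define
\begin{align}
p_i&:=\sum_{a\le i}w_a,& f_i(z)&:=\det(z-p_i,v_i) &&(0\le i\le r+1),\\
p'_i&:=p_r+\sum_{b\le i}w_b,& f'_i(z)&:=\det(z-p'_i,v_i) &&(1\le i\le r).
\end{align}
The points $p_i$ run up the right side of $N$, and the $p'_i$ run down its left side. Both $f_j$ and
$f_{j+1}$ vanish at $p_j$. For $1\le i\le r$, the smallest strip parallel to $v_i$ which contains $N$ is
$\{f_i\le0\le f'_i\}$, and
\begin{equation}\label{eta}
f'_i-f_i=\eta_i:=\sum_k\max(\bar f_i(w_k),0).
\end{equation}
Let $H=h(p_r)$ be the height of $N$. Then $f_0=-h$ and $f_{r+1}=h-H$. We use the strip
$\Sigma=\{0<h<H\}$ and the half-strips $\Omega^{\pm}=N\pm\bR_{\ge0}\xi$. The interior of $\Omega^-$ is defined by
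$f_i<0$ for all $i$, and the indices $i\in B$ are redundant here. Finally, for $0\le j\le r$ let
\begin{equation}
I_j:=\{a\mid a>j\}\cup\{b\mid b\le j\},
\end{equation}
and write $e_I=\sum_{i\in I}e_i$.

\begin{lemma}\label{lens}
Let $z(d)=p_j+u$ and $I\subset I_j$. Then $f_i(d+e_I)\le\bar f_i(u)$ for $i>j$, and
$f'_i(d+e_I)\ge\bar f_i(u)$ for $1\le i\le j$.
\end{lemma}
\begin{proof}
For $i>j$, the function $\bar f_i$ is nonnegative on the $w_a$ with $j<a\le i$ and nonpositive on
the other weights indexed by $I_j$. The former sum to $p_i-p_j$. For $i\le j$, it is nonpositive on
the $w_a$ with $a>j$ and the $w_b$ with $b\le i$, and nonnegative on the others. The former sum to
$p'_i-p_j$.
\end{proof}

\subsection{Two subcategories}
Let $\cD$ be the bounded derived category of finitely generated $\bZ^r$-graded $S$-modules. Each
object is represented by a minimal finite complex of free modules, whose basis elements we call
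its \emph{generators}. For $\Omega\subset\Pi$, the category $\cD(\Omega)=\langle P_d\mid d\in\Omega\rangle$
consists of the objects whose generators lie in $\Omega$. We have $\hom(\cD(\Omega),F)=0$ if and only
if the cohomology of $F$ vanishes in all degrees $d\in\Omega$.

Let $\wt_i(F)$ be the set of degrees in which $F\otimes_S\bC[x_i^{\pm1}]$ has nonzero cohomology.
By the graded Nakayama lemma, $F[x_i^{-1}]$ is represented by a complex of free modules generated in
these degrees. Each of the following conditions defines a thick subcategory of $\cD$:
\begin{itemize}
\item[(A)] $f'_a>0$ on $\wt_a(F)$ for all $a\in A$;
\item[(B)] $f_b<0$ on $\wt_b(F)$ for all $b\in B$.
\end{itemize}
Objects of $\cD(\Omega^+)$ satisfy (A), and objects of $\cD(\Omega^-)$ satisfy (B). We define
\begin{equation}
\cG_A:=\{F\in\cD(\Omega^-)\mid \text{(A) holds}\},\qquad
\cG_B:=\{F\in\cD(\Omega^+)\mid \text{(B) holds}\}.
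\end{equation}
Replacing $\xi$ by $-\xi$ while keeping $N$ exchanges $A$ with $B$, $\Omega^-$ with $\Omega^+$, and
$\cG_A$ with $\cG_B$. We refer to this as \emph{symmetry}.

\begin{lemma}\label{strip}
Let $F,F'\in\cD(\Sigma)$ and $\cH=\mathrm{RHom}_S(F,F')$. Then the degree zero part $\cH_0=\hom(F,F')$
maps isomorphically to $R\Gamma(U_A,\cH)_0$ and to $R\Gamma(U_B,\cH)_0$.
\end{lemma}
\begin{proof}
The weights of the generators of $\cH$ have heights in $(-H,H)$. The local cohomology of $S$ along
$V\setminus U_B$ has weights of height at least $H$, and that along $V\setminus U_A$ has weights of
height at most $-H$. So both local cohomologies of $\cH$ vanish in degree zero.
\end{proof}

The next lemma is the weight argument of \cite{Tel,HL}.

\begin{lemma}\label{faithful}
Let $F\in\cD(\Omega^+)$, and let $F'\in\cD(\Sigma)$ satisfy {\rm(B)}. Then
$\hom(F,F')\to\hom(F|_{U_\xi},F'|_{U_\xi})$ is an isomorphism.
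\end{lemma}
\begin{proof}
By Lemma \ref{strip}, it suffices to show that the local cohomology of $\cH|_{U_B}$ along
$U_B\setminus U_\xi$ vanishes in degree zero. Stratify this set by the largest $b$ with $x_b\ne0$.
By \eqref{semistable}, the stratum is cut out in $\{x_b\ne0\}$ by the $x_{b'}$ with $b'>b$ and the $x_a$
with $\rho_a<\rho_b$. These variables have $\bar f_b\ge0$, and they include all variables with
$\bar f_b>0$. Hence the local cohomology of $S[x_b^{-1}]$ along the stratum has weights with
$\bar f_b\le-\eta_b$. On the other hand $f_b<0$ on $\wt_b(F')$, and $f_b>-\eta_b$ on $\wt_b(F)$ by \eqref{eta}.
So $\cH[x_b^{-1}]$ is generated in weights with $\bar f_b<\eta_b$, and degree zero does not occur.
\end{proof}

We now use Koszul complexes to move line bundles into a convex region, as in \cite{SV}.

\begin{lemma}\label{sweep}
The inclusion $\cD(\Omega^-)\subset\cD(h<H)$ has a right adjoint $\pr$. For every $F\in\cD(h<H)$, the object
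$\co(F):=\Cone(\pr(F)\to F)$ satisfies {\rm(A)} and restricts to zero on $U_{-\xi}$.
\end{lemma}
\begin{proof}
Let $A^\sharp=A\cup\{0,r+1\}$, and let $j^+$ denote the successor of $j$ in $A^\sharp$. Put
$\Omega^\sharp_j=\{f_i<0\text{ for all }i\in A^\sharp,\ i\ge j\}$. These sets increase from the interior of
$\Omega^-$ to $\{h<H\}$. Take $d\in\Omega^\sharp_{j^+}\setminus\Omega^\sharp_j$. Since $f_j$ and $f_{j^+}$ vanish at
$p_j$, we have $\rho_j<\rho_{j^+}$ and $z(d)=p_j+u$, where $u$ is a positive combination of $-v_j$ and $-v_{j^+}$. Let
\begin{equation}
I=\{i\mid\bar f_j(w_i)<0\}=\{a\mid a>j\}\cup\{b\mid\rho_b<\rho_j\}\subset I_j,\qquad
K=P_d/(x_i\mid i\in I).
\end{equation}
The module $K$ lives in degrees with $f_j>0$, so $\hom(\cD(\Omega^-),K)=0$. It vanishes on $U_{-\xi}$ by
\eqref{semistable}. It satisfies (A): the set $\wt_a(K)$ is empty for $a>j$, and for $a\le j$ we apply
Lemma \ref{lens} to the Koszul resolution, noting that $\bar f_a(u)>0$.

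By Lemma \ref{lens} again, all terms of the Koszul resolution lie in $\Omega^\sharp_{j^+}$. Those other than
$P_d$ have a smaller value of $f_j$, and they lie in $\Omega_j^\sharp$ once this value is negative. The values of
$f_j$ form a discrete set. By induction on $j$ and on $f_j(d)$, the category $\cD(h<H)$ is generated by
$\cD(\Omega^-)$ and the modules $K$. These two parts are semiorthogonal, which proves the lemma.
\end{proof}

\begin{proposition}\label{half}
The restrictions $\cG_B\to D_\bT(\xi)$ and $\cG_A\to D_\bT(-\xi)$ are equivalences. For $F\in\cG_B$
there is a natural isomorphism
\begin{equation}
\Hol^{-1}(F|_{U_\xi})\simeq\pr(F)|_{U_\xi}.
\end{equation}
\end{proposition}
\begin{proof}
Both restrictions are fully faithful by Lemma \ref{faithful} and symmetry. By Lemma \ref{sweep},
\begin{equation}\label{move}
F\in\cD(\Omega^+)\quad\Longrightarrow\quad \pr(F)\in\cG_A\ \text{ and }\ \pr(F)|_{U_{-\xi}}\simeq F|_{U_{-\xi}}.
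\end{equation}
So for essential surjectivity it suffices, by symmetry, to show that $\cD(\Omega^+)$ generates
$D_\bT(-\xi)$. The Koszul complex of the $x_b$ is exact on $U_{-\xi}$, so $\cD(h<H)$ generates. By
Lemma \ref{sweep}, so does $\cD(\Omega^-)$. Dualizing and tensoring with a line bundle preserve generation.
Dualizing turns the rows of lattice points of $\Omega^-$ into the same number of consecutive rows, unbounded to the
right. A lattice translation moves these into $\Omega^+$. Hence $\cD(\Omega^+)$ generates.

The clockwise half-turn from $\xi$ to $-\xi$ meets the walls in rays $-\bR_{>0}v_i$. Every semistable fixed
point for such a ray has $x_b\ne0$ for some $b$ with $\rho_b=\rho_i$. If $F\in\cG_B$, then $f_b<0<f'_b$ on
$\wt_b(F)$, so $F$ lies in the window. Thus this half-turn sends $F|_{U_\xi}$ to $F|_{U_{-\xi}}$,
naturally in $F$. By symmetry, the second half-turn sends $F'|_{U_{-\xi}}$ to $F'|_{U_\xi}$ for
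$F'\in\cG_A$. We conclude by \eqref{move}.
\end{proof}

\section{The exceptional collection}\label{sec:collection}
In this section we describe a category which contains $\co(F)$ for all $F\in\cG_B$.

\subsection{Sectors}
For $0\le j\le r$ let $C_j=\{f_j>0>f_{j+1}\}$. It is empty if $\rho_j=\rho_{j+1}$, and otherwise it equals
$p_j-\bR_{>0}v_j-\bR_{>0}v_{j+1}$. Let $\Omega_j=\{f_i<0\text{ for all }i\ge j\}$. For $d\in C_j$ we set
\begin{equation}
K_j(d):=P_d/(x_i\mid i\in I_j).
\end{equation}
By Lemma \ref{lens}, $K_j(d)\in\cD(\Omega_{j+1})$. It satisfies (B), since $\wt_b$ is empty for
$b\le j$. It lives in degrees with $f_j>0$. Therefore
\begin{equation}\label{semiorth}
\hom(\cD(\Omega^-),K_j(d))=0,\qquad \hom(K_j(d),K_{j'}(d'))=0\quad(j<j').
\end{equation}

\begin{lemma}\label{peel}
If $F\in\cD(h<H)$ satisfies {\rm(B)}, then $\co(F)\in\langle K_j(d)\mid 0\le j\le r,\ d\in C_j\rangle$.
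\end{lemma}
\begin{proof}
Suppose that $F\in\cD(\Omega_{j+1})$ satisfies (B). We show that after finitely many replacements of $F$ by the
fibre of a map to a shift of some $K_j(d)$, it lies in $\cD(\Omega_j)$. Such replacements preserve the
hypotheses. Descending from $j=r$ to $j=0$ and using \eqref{semiorth} then proves the lemma.

Let $t$ be the maximum of $f_j$ on the generators of $F$. If $t<0$ we are done. Otherwise the generators with
$f_j=t$ lie in $C_j$, so $\rho_j<\rho_{j+1}$. Let $B_j=\{b\mid\rho_b=\rho_j\}$. This is the set of $i\in I_j$ with
$\bar f_j(w_i)=0$. Let $\Phi(F)$ be the part of $F\otimes_S\bC[x_b\mid b\in B_j]$ in degrees with $f_j=t$.
It is the minimal free complex on the generators with $f_j=t$. For $b\in B_j$, the function $f_b$ is a positive
multiple of $f_j$. So (B) and the Nakayama lemma give $\Phi(F)[x_b^{-1}]\simeq0$. Hence $\Phi(F)$ has
finite-dimensional cohomology.

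Among the generators with $f_j=t$ choose one, $s$, of maximal height, and let $d$ be its degree. Each variable
outside $I_j$ either increases $f_j$, or preserves $f_j$ and increases the height. So $K_j(d)$ vanishes in every
degree other than $d$ in which $F$ has a generator. Since $F$ is minimal, sending $s$ to $1$ and the other generators
to $0$ defines a chain map from $F$ to a shift of $K_j(d)$.

The Koszul resolution shows that $\Phi(K_j(d))\simeq\bC$, in degree $d$. The element $s$ is a cycle in $\Phi(F)$,
because its differential could only involve generators of greater height. So our map is surjective on the
cohomology of $\Phi$, and passing to its fibre lowers $\dim H^*\Phi(F)$ by one. No generator with $f_j>t$ is
created. When $\Phi(F)\simeq0$, no generator with $f_j=t$ remains. As $f_j$ takes discrete values, the process terminates.
\end{proof}

\subsection{Koszul duality}
The modules $K_j(d)$ need not lie in $\cD(\Sigma)$. To find the combinations which do, we introduce the algebra
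\begin{equation}
S':=\bC[y_a\mid a\in A]\otimes\textstyle\bigwedge[y_b\mid b\in B],\qquad \deg y_a=e_a,\quad\deg y_b=-e_b.
\end{equation}
Multiplication by $y_i$ moves positions by $v_i$, so it always increases the height. Let $S'(c)$ be the free module
with generator in degree $c$. For a finitely generated graded $S'$-module $Y$, let
$\beta(Y)=Y\otimes\bC[x_b\mid b\in B]$. Here $x_a$ acts as $y_a$, the differential is $\sum_b y_b\otimes x_b$, and
$Y_c$ is placed in cohomological degree $-\sum_bc_b$. This is the Bernstein--Gelfand--Gelfand equivalence \cite{BGG}
with coefficients in $\bC[y_a\mid a\in A]$:
\begin{equation}
\beta\colon D^b(\mathrm{gr}\,S')\xrightarrow{\ \simeq\ }\cD.
\end{equation}
It sends $S'(c)/(y_b\mid b\in B)$ to a shift of $P_c$. Consequently
\begin{equation}\label{positive}
\beta(Y)\in\cD(h>0)\iff H^*(Y)\text{ lives in degrees of positive height}.
\end{equation}

Let $q_i=w_1+\dots+w_i$ be the vertices of $Q$, with $q_0=q_r=q_{r+1}=0$, and put
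\begin{equation}
g_i(z):=\det(z-q_i,v_i)\qquad(0\le i\le r+1).
\end{equation}
Then $g_0=-h=-g_{r+1}$. Multiplication by $y_k$ weakly increases $g_i$ if $k\le i$, and weakly decreases it if $k\ge i$.

\begin{definition}
A pair $(j,c)$ with $0\le j\le r$ and $c\in\bZ^r$ is a \emph{descent} if $g_j(c)>0>g_{j+1}(c)$. It is
\emph{inner} if moreover $g_i(c)<0$ for some $i<j$.
\end{definition}

A descent fails to be inner exactly when it is the first descent of a degree of negative height.
Let $\Delta_j(c)=S'(c)/(y_i\mid i>j)$ and $d=c-\sum_{b\le j}e_b$. Then $z(d)-p_j=z(c)-q_j$. So $(j,c)$ is a
descent if and only if $d\in C_j$, and in this case $\beta(\Delta_j(c))$ is a shift of $K_j(d)$. In particular,
the heights of descents are bounded above.

\begin{lemma}\label{winding}
The number of inner descents of $c$ is $-\wind(Q,z(c))$.
\end{lemma}
\begin{proof}
Move a point along $Q$ together with an oriented line through it. On the $i$th edge the line has direction $v_i$,
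and at $q_j$ it turns counterclockwise from $v_j$ to $v_{j+1}$, for $0\le j\le r$. In total it turns by $\pi$. The angle from the line
to the vector joining the moving point to $z(c)$ therefore changes by $2\pi\wind(Q,z(c))-\pi$. This angle crosses a
multiple of $\pi$ once for each sign change in $g_0(c),\dots,g_{r+1}(c)$, and it is decreasing at each crossing.
So there are $1-2\wind(Q,z(c))$ sign changes. Since $g_{r+1}=-g_0$, their number is also one more than twice the
number of inner descents.
\end{proof}

\subsection{Monomial modules}
For a monomial $\mu$ of $S'$, let $\mu_{>i}$ be its factor in the variables $y_k$ with $k>i$. Define
\begin{equation}
\fa_i(c):=\spn\{\mu\mid g_i(c+\deg\mu_{>i})<0\}\subset S'(c).
\end{equation}
This is a submodule, and it is all of $S'(c)$ exactly when $g_i(c)<0$. For a descent $(j,c)$ we set
\begin{equation}
\pi_j(c):=S'(c)\big/\bigl(\fa_0(c)\cap\dots\cap\fa_j(c)\bigr).
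\end{equation}

\begin{lemma}\label{pi}
Let $(j,c)$ and $(j',c')$ be descents.
\begin{enumerate}
\item $\pi_j(c)$ has a finite filtration with top quotient $\Delta_j(c)$. Its other subquotients are of the form
$\Delta_i(c'')$, where $(i,c'')$ is a descent with $i\le j$ and $h(c'')>h(c)$.
\item If $j'>j$, then $\hom(\pi_j(c),\Delta_{j'}(c'))=0$. If $j'\le j$, evaluation at the generator identifies
this complex with the degree $c$ part of $\Delta_{j'}(c')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\fb_i=\fa_i(c)\cap\dots\cap\fa_j(c)$ and $\fb_{j+1}=S'(c)$, so that $\pi_j(c)=\fb_{j+1}/\fb_0$. Whether a
monomial lies in $\fb_{i+1}$ or in $\fb_i$ depends only on its variables of index greater than $i$. Hence
$\fb_{i+1}/\fb_i$ is filtered by the modules $\Delta_i(c+\deg\mu)$, where $\mu$ runs over the monomials in these
variables which lie in $\fb_{i+1}$ but not in $\fa_i(c)$.

For such $\mu$ we have $g_i(c+\deg\mu)>0$. We also have $g_{i+1}(c+\deg\mu)<0$. If $i<j$, this holds because
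$\mu\in\fa_{i+1}(c)$ and $y_{i+1}$ preserves $g_{i+1}$. If $i=j$, it holds because $g_{j+1}(c)<0$. So
$(i,c+\deg\mu)$ is a descent. Heights of descents are bounded above, so only finitely many $\mu$ occur. The monomial
$1$ occurs exactly for $i=j$. This proves (1).

The case $j'>j$ of (2) follows from (1) and \eqref{semiorth}. Let $j'\le j$. Then
$\hom(\fb_{j'}/\fb_0,\Delta_{j'}(c'))=0$, again by \eqref{semiorth}. The module $\fb_{j'}$ is induced from a
module over the variables of index greater than $j'$, and that module lives in degrees with $g_{j'}<0$. These variables do not
increase $g_{j'}$, so $\fb_{j'}$ has a free resolution generated in degrees with $g_{j'}<0$. But $\Delta_{j'}(c')$ lives in
degrees with $g_{j'}>0$. Thus $\hom(\fb_{j'},\Delta_{j'}(c'))=0$, and so $\hom(\fb_0,\Delta_{j'}(c'))=0$.
\end{proof}

If $j^-$ is the descent of $c$ preceding $j$, let
\begin{equation}
\Xi_j(c):=\ker\bigl(\pi_j(c)\to\pi_{j^-}(c)\bigr)
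=\frac{\fa_0(c)\cap\dots\cap\fa_{j^-}(c)}{\fa_0(c)\cap\dots\cap\fa_j(c)}.
\end{equation}
If $j$ is the first descent of $c$, let $\Xi_j(c)=\pi_j(c)$.

\begin{lemma}\label{exceptional}
The modules $\Xi_j(c)$ generate the same category as the $\Delta_j(c)$, where $(j,c)$ runs over all descents.
We have $\hom(\Xi_j(c),\Xi_j(c))=\bC$. The complex $\hom(\Xi_j(c),\Xi_{j'}(c'))$ is finite-dimensional, and it vanishes
unless either $c-c'$ is the degree of a monomial other than $1$, or $c=c'$ and $j\le j'$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{pi}(1) by descending induction on the height. By Lemma \ref{pi}(2),
$\hom(\pi_j(c),\pi_{j'}(c'))$ is finite-dimensional, and vanishes unless $\pi_{j'}(c')$ is nonzero in degree $c$. For $c=c'$ it is
spanned by the quotient map if $j\ge j'$, and it is zero if $j<j'$. So $\hom(\Xi_j(c),\pi_{j'}(c))$ is $\bC$ for
$j'=j$ and zero otherwise. The remaining claims follow.
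\end{proof}

\begin{definition}\label{objects}
Choose one degree $c\in\bZ^r$ above each point of $\Gamma$. List the inner descents $(j,c)$ of these degrees in order
of decreasing height, and for the same $c$ in order of increasing $j$. By Lemma \ref{winding} there are $m$ of them.
We write $E_1,\dots,E_m$ for the corresponding objects $\beta(\Xi_j(c))$. We set
$\cE_k=\langle E_k\otimes P_d\mid d\in M\rangle$ and $\cE=\langle\cE_1,\dots,\cE_m\rangle$.
\end{definition}

By Lemma \ref{exceptional}, each $\cE_k$ is a copy of the derived category of representations of $\bT/G$, and
$\hom(\cE_l,\cE_k)=0$ for $k<l$. Since $S'$ has finitely many monomials of each height,
$\bigoplus_{d\in M}\hom(E_k,E_l\otimes P_d)$ is finite-dimensional. Hence the $\cE_k$ are admissible in $\cE$.

\begin{proposition}\label{cones}
Every object of $\cE$ lies in $\cD(\Sigma)$, satisfies {\rm(B)}, and is right orthogonal to $\cD(\Omega^-)$.
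For $F\in\cG_B$ we have $\co(F)\in\cE$.
\end{proposition}
\begin{proof}
If $(j,c)$ is inner, then $\Xi_j(c)$ lives in positive heights. This is clear if $h(c)>0$. If $h(c)<0$, then $j$ is not
the first descent, so $\Xi_j(c)$ is a subquotient of $\fa_0(c)$. The first assertion now follows from \eqref{positive}
and the properties of the $K_j(d)$.

Let $F\in\cG_B$ and $\co(F)=\beta(Y)$. By Lemmas \ref{peel} and \ref{exceptional}, $Y$ has a finite filtration with
subquotients $\Xi_j(c)\otimes W_{j,c}$, where $W_{j,c}$ is a complex of vector spaces and each descent occurs at most once.
Suppose that $W_{j,c}\not\simeq0$ for a descent which is not inner, and choose such a descent of minimal height.
Then $h(c)<0$ and $\Xi_j(c)$ is one-dimensional in degree $c$. The inner subquotients vanish in this degree. The other
non-inner ones are generated in degrees $c'\neq c$ with $h(c')\ge h(c)$, so they vanish there too. Hence $Y_c\simeq W_{j,c}$.
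This contradicts \eqref{positive}, since $F$ and $\pr(F)$ lie in $\cD(\Sigma)$.
\end{proof}

\section{Rank two case}\label{sec:two}
Let $\iota\colon\cE\to D_\bT(\xi)$ be restriction to $U_\xi$, and let $\iota_k=\iota|_{\cE_k}$. Put
$\omega=P_{(1,\dots,1)}$, and note that $(1,\dots,1)\in M$.

\begin{lemma}\label{double}
For $E,E'\in\cE$ there is an exact triangle
\begin{equation}
\hom(E,E')\to\hom(\iota E,\iota E')\to\hom(E',E\otimes\omega)^*[2-r]\to.
\end{equation}
\end{lemma}
\begin{proof}
Let $\cH=\mathrm{RHom}_S(E,E')$. If $x_ax_b\ne0$ at a point of the support of some $K_j(d)$, then $a\le j<b$, and so
$\rho_a<\rho_b$. By \eqref{semistable}, it follows that $R\Gamma(U_\xi,\cH)\simeq R\Gamma(U_A\cap U_B,\cH)$.
The square formed by the sections of $\cH$ over $V$, $U_A$, $U_B$ and $U_A\cap U_B$ has total fibre
$R\Gamma_{\{0\}}(\cH)$. By Lemma \ref{strip}, the cone of $\cH_0\to R\Gamma(U_\xi,\cH)_0$ is therefore
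$R\Gamma_{\{0\}}(\cH)_0[2]$. Local duality identifies $R\Gamma_{\{0\}}(\cH)_0$ with $\hom(E',E\otimes\omega)^*[-r]$.
\end{proof}

\begin{proposition}\label{ranktwo}
Theorem \ref{main} holds if $G$ has rank two and all weights are nonzero.
\end{proposition}
\begin{proof}
If $C_j\ne\varnothing$, the weights with indices outside $I_j$ lie in an open half-plane. So $E_k$ has proper support on the
Calabi--Yau stack $X_\xi$, which has dimension $r-2$. Summing Lemma \ref{double} over the twists by $M$, we see that its
endomorphism complex on $X_\xi$ is $\bC\oplus\bC[2-r]$. So it is a spherical object, and its twist is an equivalence
\cite{ST,AL}. Since forgetting equivariance is conservative, $\iota_k$ is spherical as well.

Let $F\in\cG_B$ and $E\in\cE$. By Lemma \ref{faithful} and Proposition \ref{cones},
\begin{equation}
\hom(F|_{U_\xi},\iota E)\simeq\hom(F,E)\simeq\hom(\co(F),E),\qquad \co(F)\in\cE.
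\end{equation}
Under the equivalence $\cG_B\simeq D_\bT(\xi)$, the functor $\co$ is thus left adjoint to $\iota$, and the unit is the
restriction of $F\to\co(F)$. By Proposition \ref{half},
\begin{equation}
T'_\iota(F|_{U_\xi})\simeq\pr(F)|_{U_\xi}\simeq\Hol^{-1}(F|_{U_\xi}).
\end{equation}
By Lemma \ref{double}, $\iota$ induces isomorphisms on $\hom(\cE_k,\cE_l)$ for $k<l$. Lemma \ref{factor} gives
$\Hol^{-1}\simeq T'_{\iota_m}\circ\dots\circ T'_{\iota_1}$, and we take inverses.
\end{proof}

\begin{corollary}\label{fixed}
Under the same assumptions, the following are equivalent for an object of $D_\bT(\xi)$: it is fixed by $\Hol$ up to
isomorphism; it is fixed by a positive power of $\Hol$; it lies in $\langle P_d\mid d\in N\rangle$.
\end{corollary}
\begin{proof}
Let $\pr'$ be the projection onto $\cD(\Omega^+)$ which is symmetric to $\pr$. By Proposition \ref{half} and the
symmetric form of \eqref{move}, $\Hol^{-1}$ acts on $\cG_B$ as $\pr'\circ\pr$. This functor fixes $\cD(N)$.

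Write $|d|=\sum d_i$. Let $\nu(F)$ be the minimum of $|d|$ over the generators of $F$ outside $N$, and let $\nu(F)=\infty$ if there
are none. Let $d\in\Omega^+\setminus N$, so that $d\notin\Omega^-$. The objects $\pr(P_d)$ and $P_d$ have the same
cohomology in all degrees from $\Omega^-$. A generator of lowest total degree in a minimal complex survives in
cohomology. So all generators of $\pr(P_d)$ have total degree greater than $|d|$. Hence $\nu(\pr F)>\nu(F)$ for
$F\in\cD(\Omega^+)$ with $\nu(F)<\infty$, and likewise for $\pr'$. A periodic object must therefore have $\nu=\infty$.
\end{proof}

\section{General case}\label{sec:general}
We return to the setting of Section \ref{sec:statement}. The objects $E_k$ and the categories $\cE_k$ are those of the
action of $G'$ on $V'$. We write $U'_\zeta\subset V'$ for its semistable loci, where $\zeta\in\Pi$.

\begin{proof}[Proof of Theorem \ref{main}]
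Let $I$ run over the sets of indices such that $(w_i)_{i\in I}$ is linearly independent and $\theta_0$ is a combination of
these weights with positive coefficients. The charts $V_I=\{x_i\ne0\text{ for }i\in I\}$ cover $U_{\theta_0}$, which contains
all the semistable loci along our circle. For $x\in V_I$, $\zeta\in\Pi$ and small $\varepsilon$,
\begin{equation}\label{chart}
x\in U_{\theta_0+\varepsilon\zeta}\iff\zeta\in\cone(w_i\mid x_i\ne0)+L_I,\qquad L_I:=\spn(w_i\mid i\in I).
\end{equation}
By the choice of $\theta_0$ we have $L\subset L_I$. Windows are defined by pointwise conditions, so window equivalences
commute with restriction to the charts. We compute the holonomy on each chart.
\begin{enumerate}
\item If $L_I=\Gamma_\bR$, the whole chart is always semistable, and the holonomy is the identity.
\item If $L_I$ is a wall, the semistable locus changes only at the two crossings of this wall. At both of them the whole
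chart is semistable, and we use the same window. The two equivalences are mutually inverse, so the holonomy is the identity.
\item If $L_I=L$, then $V_I=V'\times Z_I$ for an open subset $Z_I\subset Z$, and these subsets cover $Z$. By \eqref{chart} the
semistable loci are $U'_\zeta\times Z_I$. The window equivalences, and hence the holonomy, are those of $V'$ tensored with the
identity of $D^b([Z_I/\bT''])$.
\end{enumerate}

Next we consider $\iota_k$. Equivariantly, its source is $\cE_k\otimes D^b([Z/\bT''])\simeq D^b([Z/(\bT/G')])$. At a point of the support of
$E_k$, the vectors $\bar w_i$ with $x_i\ne0$ lie in an open half-plane. So the corresponding weights cannot occur in a nonnegative combination equal to
$\theta_0$. It follows that $\operatorname{Supp}(E_k)\times Z$ is closed in $U_{\theta_0}$ and misses the charts of types (1) and (2). Thus
$\iota_k$ is well defined. It has both adjoints, obtained by restricting to $U'_\xi\times Z$ and applying the adjoints from
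Section \ref{sec:two}.

The functors $T_{\iota_k}$ and $T'_{\iota_k}$ commute with restriction to the charts. They are the identity on charts of
types (1) and (2), and they are induced by the rank two functors on charts of type (3). So the unit and counit of their adjunction are
isomorphisms. The functor $\Cone(\mathrm{id}\to\iota_k^R\iota_k)$ is induced by the one in rank two. Hence $\iota_k$ is spherical.

Put $\Psi=T'_{\iota_m}\circ\dots\circ T'_{\iota_1}\circ\Hol$. By the above and Proposition \ref{ranktwo}, there are isomorphisms
\begin{equation}
\psi_I\colon\Psi(F)|_{V_I\cap U_\theta}\xrightarrow{\ \simeq\ }F|_{V_I\cap U_\theta},
\end{equation}
natural in $F$ and compatible with twisting by $M$. In particular $\Psi$ preserves equivariant vector bundles. Restrict the $\psi_I$
to vector bundles and to the dense orbit $\bT\subset U_\theta$. Any two of them then differ by an automorphism of the functor which takes the
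fibre at $1\in\bT$. Such an automorphism acts on each $P_d$ by a scalar. The maps $x_i\colon P_{d+e_i}\to P_d$ show that these scalars
agree, and every equivariant bundle is a quotient of a sum of the $P_d$. So the automorphism is a scalar.

After rescaling, the $\psi_I$ agree on the dense orbit, and hence on all overlaps. They glue to an isomorphism
$\Psi\simeq\mathrm{id}$ on equivariant vector bundles, compatible with $M$. Since $D_\bT(\theta)$ is the localization of the category of bounded
complexes of such bundles at the quasi-isomorphisms, this isomorphism extends to $D_\bT(\theta)$. The nonequivariant statement
follows by the base change of Section \ref{sec:windows}.
\end{proof}

\begin{corollary}\label{paths}
Let $\theta$ and $\theta'$ lie on no wall. Any two compositions of window equivalences from $D^b(X_\theta)$ to $D^b(X_{\theta'})$ differ by
a product of conjugates of wall twists, of the twists $T_{\iota_k}$, and of their inverses. The conjugating functors are
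compositions of window equivalences.
\end{corollary}
\begin{proof}
The two paths form a loop in $\Gamma_\bR$ which avoids all intersections of two walls. A general disc bounding this loop meets these
intersections in finitely many points $\theta_0$ of the kind considered in Section \ref{sec:statement}. Up to inserting
and deleting a crossing followed by its reverse, the loop is therefore a product of conjugates of small circles. By Theorem
\ref{window}(2), we can change the window at any crossing at the cost of wall twists. So we may assume that a crossing and its
reverse use the same window, and that each small circle uses the windows of Theorem \ref{main}.
\end{proof}

{\small
\begin{thebibliography}{HLSh}
\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. 19 (2017).
\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).
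\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Algebraic bundles over $\bP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).
\bibitem[BHH]{BHH} M.~Barbieri, A.~Hanlon and J.~Hicks, \emph{Monodromy action of mirror stops for toric Calabi--Yau surfaces}, arXiv:2604.27615.
\bibitem[CIJS]{CIJS} T.~Coates, H.~Iritani, Y.~Jiang and E.~Segal, \emph{$K$-theoretic and categorical properties of toric Deligne--Mumford stacks}, Pure Appl. Math. Q. 11 (2015).
\bibitem[Don]{Don} W.~Donovan, \emph{Relating derived equivalences for simplices of higher-dimensional flops}, in McKay Correspondence, Mutation and Related Topics, Adv. Stud. Pure Math. 88 (2023).
\bibitem[DS]{DS} W.~Donovan and E.~Segal, \emph{Mixed braid group actions from deformations of surface singularities}, Comm. Math. Phys. 335 (2015).
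\bibitem[HHP]{HHP} M.~Herbst, K.~Hori and D.~Page, \emph{Phases of $N=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.
\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
\bibitem[HLSa]{HLSa} D.~Halpern-Leistner and S.~V~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020).
\bibitem[HLSh]{HLSh} D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. 303 (2016).
\bibitem[Hor]{Hor} R.~P.~Horja, \emph{Derived category automorphisms from mirror symmetry}, Duke Math. J. 127 (2005).
\bibitem[HZ]{HZ} J.~Huang and P.~Zhou, \emph{Variation of GIT and variation of Lagrangian skeletons II: quasi-symmetric case}, arXiv:2011.06114.
\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo 12 (2005).
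\bibitem[Kin]{Kin} A.~King, \emph{Tilting bundles on some rational surfaces}, manuscript, 1997.
\bibitem[Kit]{Kit} A.~Kite, \emph{Fundamental group actions on derived categories}, PhD thesis, King's College London.
\bibitem[Kuw]{Kuw} T.~Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. 169 (2020).
\bibitem[NP]{NP} L.~Nilsson and M.~Passare, \emph{Discriminant coamoebas in dimension two}, J. Commut. Algebra 2 (2010).
\bibitem[Seg]{Seg} E.~Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models}, Comm. Math. Phys. 304 (2011).
\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).
\bibitem[SV]{SV} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).
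\bibitem[Tel]{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions, an overview}, arXiv:2207.09703.
\end{thebibliography}
}
\end{document}
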